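\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\OT}{\Omega_{\mathrm T}}
\newcommand{\OB}{\Omega_{\mathrm B}}
\newcommand{\hole}{\widehat\Omega_{\mathrm{hole}}}
\newcommand{\ex}{e^{-|x_2|/\delta}}

\begin{document}

\begin{center}
{\Large A short proof of the second order expansion for the Helmholtz problem\\[2pt]
with a thin perforated wall of finite length}\\[0.4cm]
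Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
We consider the Helmholtz equation in a polygon crossed by a row of sound-hard obstacles of size and period $\delta$, which ends at two re-entrant corners. Semin, Delourme and Schmidt showed that, away from the row, the solution can be expanded up to the order $\delta^2$ in powers of $\delta$ that depend on the opening angle. Their proof matches far and near field expansions of much higher order, and relies on Nazarov's theory of periodically perturbed sectors. We give a short and self-contained proof of their theorem, for all opening angles. It uses the two usual cell problems and one finite energy problem at each corner. These give an approximation of accuracy $\delta$, which we apply both to the solution and to a test function. The two errors multiply, and the fractional powers of $\delta$ come out of a change of variables in one explicit integral. No matching is needed.

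\section*{Introduction}

This article is devoted to the justification of a second order asymptotic expansion for a Helmholtz problem in a polygon, from which a row of small obstacles joining two re-entrant corners has been removed. The size and the spacing of the obstacles are both of order $\delta\ll1$. Two effects perturb the limit solution. Along the row, a boundary layer oscillates at the scale $\delta$. At the ends of the row, this layer meets the corner singularities, and non-integer powers of $\delta$ appear in the whole domain. Our aim is to measure both effects up to the order $\delta^2$ with as little machinery as possible.

Taken alone, the boundary layer is classical. Its description by periodic correctors and effective transmission conditions goes back to Panasenko~\cite{Pan} and Sanchez-Palencia~\cite{SP}. See~\cite{CD} for high order expansions in wave propagation, and~\cite{Sch} for a derivation of the first order conditions by unfolding.

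Small perturbations of a corner are equally well understood, through matched or multiscale expansions~\cite{Ilin,MNP}. Thin homogeneous layers in the presence of a corner were treated at any order by Caloz, Costabel, Dauge and Vial~\cite{CCDV} and, for the Helmholtz equation, by Baudet~\cite{Bau1,Bau2}, who organizes the matching with algebraic tools.

A periodic row ending at corners was studied by Delourme, Schmidt and Semin for the Poisson equation~\cite{DSS}, and then for the present problem~\cite{SDS}. Theorem~\ref{thm} below is the main result of~\cite{SDS}, and we know of no other proof of it. That proof glues far and near field expansions truncated at an order $N_0$, and bounds the error by $\delta^{(N_0-5)/2}$ up to logarithms. A remainder $\delta^2$ therefore calls for all the terms up to an order $N_0>9$. The near field terms are in turn described by means of Nazarov's asymptotics at infinity in a periodically perturbed sector~\cite{Naz}.

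We proceed differently. We build an approximation whose energy error is only $O(\delta)$, and we use it twice, for the solution and for a test function. This expresses any far field measurement, up to $O(\delta^2)$, as an explicit integral. The term of order $\delta$ is extracted by an integration by parts. What is left has a density that is homogeneous under dilations about the corners, and rescaling it gives the fractional powers together with their coefficients. The only information needed at infinity in the sector is one energy decay estimate, which follows from Wirtinger's inequality.

The tools are borrowed. Correcting the test function is Tartar's idea~\cite{Tar}. Multiplying two energy errors is the Aubin--Nitsche argument; see~\cite{Gri} for duality in homogenization, and~\cite{CV} for reciprocity formulas for small inhomogeneities. The stream function of the flux is used as in~\cite{JKO}. Corrected corner singularities are added to a two-scale expansion in~\cite{CCDV} and, in the form closest to ours, by Josien, Raithel and Sch\"affner~\cite{JRS}. The decay estimate is of Saint-Venant type~\cite{OY}. Our contribution is their combination with the scaling argument.

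In Section~\ref{s1} we describe the problem and state the theorem. Section~\ref{s2} deals with the boundary layer and Section~\ref{s3} with the corners. The macroscopic terms are constructed in Section~\ref{s4}, and the error estimates are proved in Section~\ref{s5}. Appendix~\ref{aA} contains the standard stability argument. Appendix~\ref{aB}, on which the proof does not depend, checks that our terms are exactly those of~\cite{SDS}.

\section{Description of the problem and main results}\label{s1}

We set the problem in Section~\ref{s11}, list the terms of the expansion in Section~\ref{s12}, and state the error estimates in Section~\ref{s13}.

\subsection{Description of the problem}\label{s11}

\subsubsection{The perforated domain}

Let $\OT=(-L',L')\times(0,H_{\mathrm T})$ and $\Gamma=(-L,L)\times\{0\}$, with $0<L<L'$. Let $\OB$ be a symmetric trapezoid of height $H_{\mathrm B}$ whose upper side is $\Gamma$. The polygon $\Omega=\OT\cup\Gamma\cup\OB$ has two re-entrant corners $x_O^\pm=(\pm L,0)$, of angle $\Theta\in(\pi,2\pi)$. We denote by $\Gamma_R$ the union of the two vertical sides of $\OT$.

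Let $\hole$ be a smooth open set, not necessarily connected, whose closure lies in $(0,1)\times(-1,1)$. For $\delta=2L/q$, with $q$ a large integer, we set
\[
\Omega^\delta=\Omega\setminus\bigcup_{\ell=0}^{q-1}\Big(x_O^-+\delta\big(\overline{\hole}+\ell e_1\big)\Big),
\qquad X=\frac{x-x_O^-}{\delta}.
\]
The indicator function of $\Omega^\delta$ is denoted by $A$. The wavenumber is $k^\delta(x)=\widehat k(X)$ in $(-L,L)\times(-\delta,\delta)$, and $k^\delta=k_0>0$ elsewhere. Here $\widehat k$ is positive, bounded, $1$-periodic in $X_1$, and equal to $k_0$ for $|X_2|\ge1$.

\begin{remark}
We keep three conventions that are implicit in~\cite{SDS}. The domain $\Omega^\delta$ is connected. The obstacles do not meet $\partial\Omega$, which is automatic if $\Theta\ge3\pi/2$. The periods of $k^\delta$ are aligned with those of the obstacles.
\end{remark}

For $v\in H^1(\Omega^\delta)$, let $Ev$ be its harmonic extension into the obstacles. The connected obstacles $O$ are surrounded by disjoint connected collars $O'\subset\Omega^\delta$, of width proportional to $\delta$. The trace and Poincar\'e inequalities on a reference collar give, after scaling, the classical bounds (\textit{cf.}~\cite{RT})
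\begin{equation}\label{ext}
\|\nabla Ev\|_{L^2(O)}\le C\|\nabla v\|_{L^2(O')},\qquad
\|Ev\|_{H^1(\Omega)}\le C\|v\|_{H^1(\Omega^\delta)}.
\end{equation}
Throughout the article, $\delta$ is small and $C$ does not depend on it.

\subsubsection{The Helmholtz problem}

We study the solution of
\begin{equation}\label{pb}
-\Delta u^\delta-(k^\delta)^2u^\delta=0\ \text{ in }\Omega^\delta,\qquad
\partial_nu^\delta=0\ \text{ on }\partial\Omega^\delta\setminus\Gamma_R,\qquad
\partial_nu^\delta-\imath k_0u^\delta=h\ \text{ on }\Gamma_R,
\end{equation}
where $h\in L^2(\Gamma_R)$ is fixed. In~\cite{SDS}, $h$ is the datum of a plane wave coming from the left. The variational form of~\eqref{pb} is $a^\delta(u^\delta,\cdot)=F$, where $F(w)=\int_{\Gamma_R}hw$ and
\[
a^\delta(v,w)=\int_{\Omega^\delta}\big(\nabla v\cdot\nabla w-(k^\delta)^2vw\big)-\imath k_0\int_{\Gamma_R}vw .
\]
Let $a$ be the same form with $\Omega$ and $k_0$ in place of $\Omega^\delta$ and $k^\delta$. There is no complex conjugation, so both forms are symmetric.

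\begin{proposition}[Stability]\label{stab}
The map $v\mapsto a(v,\cdot)$ is an isomorphism from $H^1(\Omega)$ onto its dual. For small $\delta$, the same holds for $a^\delta$ on $H^1(\Omega^\delta)$, with an inverse bounded uniformly in $\delta$.
\end{proposition}

The proof is recalled in Appendix~\ref{aA}.

\subsection{The terms of the asymptotic expansion}\label{s12}

At each corner we use polar coordinates $(r,\theta)$, with $\theta=0$ on the horizontal wall, $\theta=\pi$ on $\Gamma$, and $\theta=\Theta$ on the other wall. In the rest of $\Omega$, $r$ is the distance to the nearest corner. We set
\[
\lambda=\frac\pi\Theta\in\Big(\frac12,1\Big),\qquad\lambda_n=n\lambda,\qquad
\phi_n=r^{\lambda_n}\cos(\lambda_n\theta)\quad(n\in\mathbb Z).
\]
The error is measured in
\[
\Omega_\alpha=\Omega\setminus\big([-L-\alpha,L+\alpha]\times[-\alpha,\alpha]\big).
\]
This set grows when $\alpha$ decreases, so we may assume that $\alpha<\min(H_{\mathrm T},H_{\mathrm B},L'-L)$. We fix $\rho>0$ such that $3\rho<\min(\alpha,L,1/k_0)$ and $\Omega$ coincides with a sector within a distance $3\rho$ of each corner. We also fix a smooth function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and we set
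\[
\chi^\pm=\zeta(|x-x_O^\pm|/\rho),\qquad\cV=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<2\rho\}.
\]

\subsubsection{Limit fields}

A function $v$ is said to be \emph{of order $s$} in a region if $|\nabla v|+r|\nabla^2v|\le Cr^{s-1}$ there. We call $z\in H^1(\Omega)$ a \emph{limit field with source $G$} if $a(z,\cdot)=G$, where $G$ is a linear form of norm at most $1$ on $H^1(\Omega_\alpha)$. All the constants below are uniform with respect to $G$.

A limit field solves the homogeneous Helmholtz equation near $\overline\Gamma$, with Neumann conditions on the walls. For $r<3\rho$, separation of variables gives $z=\sum_{n\ge0}\ell_nJ_{\lambda_n}(k_0r)\cos(\lambda_n\theta)$. Since $J_{\lambda_n}(k_0r)$ is a multiple of $r^{\lambda_n}(1+O(r^2))$, uniformly in $n$, the series and its derivatives converge geometrically for $0<r\le2\rho$. Hence, near $x_O^\pm$,
\begin{equation}\label{corner}
z=c_0^\pm(z)+c_1^\pm(z)\phi_1+c_2^\pm(z)\phi_2+z',\qquad|c_n^\pm(z)|\le C,\qquad z'\text{ of order }\min(2,\lambda_3).
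\end{equation}
With elliptic regularity away from the corners, this shows that $z$ is bounded and of order $\lambda$ in $\cV$.

\subsubsection{Macroscopic terms}

The limit term $u_{0,0}$, which we abbreviate to $u$, solves $a(u,\cdot)=F$. It is a fixed multiple of a limit field. The other terms satisfy $\Delta v+k_0^2v=0$ in $\OT\cup\OB$, and the boundary conditions of~\eqref{pb} on $\partial\Omega\setminus\{x_O^\pm\}$ with $h=0$. We write $[\cdot]$ for the upper trace minus the lower trace on $\Gamma$.

The term $u_{0,1}$ satisfies the transmission conditions
\begin{equation}\label{jumps}
[u_{0,1}]=\cD_1\partial_1u+\cD_2\partial_2u,\qquad
[\partial_2u_{0,1}]=\cN_1u+\partial_1(\cN_2\partial_1u+\cN_3\partial_2u),
\end{equation}
and has the form
\begin{equation}\label{form}
u_{0,1}=\sum_\pm\chi^\pm r^{\lambda-1}w^\pm(\theta)+\widehat u,\qquad\widehat u\in H^1(\OT\cup\OB),
\end{equation}
with $w^\pm$ smooth on $[0,\pi]$ and on $[\pi,\Theta]$.

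For $m=1,2$, let $y_m^\pm$ be the solution without jumps such that $y_m^\pm-\chi^\pm\phi_{-m}\in H^1(\Omega)$. Then
\begin{equation}\label{u20}
\begin{aligned}
u_{2,0}&=\sum_\pm\sL^\pm_{1,1}\,c_1^\pm(u)\,y_1^\pm,\\
u_{3,0}&=\sum_\pm\big(\sL^\pm_{2,1}\,c_2^\pm(u)\,y_1^\pm+\sL^\pm_{1,2}\,c_1^\pm(u)\,y_2^\pm\big)\qquad\text{if }\Theta>3\pi/2 .
\end{aligned}
\end{equation}
The constants $\cD_j$, $\cN_j$ and $\sL^\pm_{n,m}$ are defined in~\eqref{DN} and~\eqref{Lnm}. The functions $u_{0,1}$ and $y_m^\pm$ are constructed in Section~\ref{s4}.

\subsection{Main result}\label{s13}

\begin{theorem}[Error estimates, {\cite[Theorem~1.4]{SDS}}]\label{thm}
Let $\Theta\in(\pi,2\pi)$ and $\alpha>0$. There exist $C$ and $\delta_0>0$ such that, for $\delta<\delta_0$,
\begin{align}
\|u^\delta-u_{0,0}\|_{H^1(\Omega_\alpha)}&\le C\delta,\label{e1}\\
\|u^\delta-u_{0,0}-\delta u_{0,1}\|_{H^1(\Omega_\alpha)}&\le C\delta^{\lambda_2},\label{e2}\\
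\|u^\delta-u_{0,0}-\delta u_{0,1}-\delta^{\lambda_2}u_{2,0}\|_{H^1(\Omega_\alpha)}&\le C\delta^2|\ln\delta|^\kappa&&\text{if }\Theta\le3\pi/2,\label{e3}\\
\|u^\delta-u_{0,0}-\delta u_{0,1}-\delta^{\lambda_2}u_{2,0}-\delta^{\lambda_3}u_{3,0}\|_{H^1(\Omega_\alpha)}&\le C\delta^2&&\text{if }\Theta>3\pi/2.\label{e4}
\end{align}
Here $\kappa=1$ if $\Theta=3\pi/2$, and $\kappa=0$ otherwise.
\end{theorem}

\section{Analysis of the boundary layer}\label{s2}

We recall the cell problems in Section~\ref{s21}. In Section~\ref{s22} we define the boundary layer corrector and compute its residual. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and sum over the repeated index $j\in\{1,2\}$.

\subsection{The cell problems}\label{s21}

Let $\cB=((0,1)\times\R)\setminus\overline{\hole}$, and let $A(X)$ be its indicator function, extended periodically in $X_1$. Let $N_j$ be an $X_1$-periodic solution of
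\[
\Delta N_j=0\ \text{ in }\cB,\qquad\partial_nN_j=-n_j\ \text{ on }\partial\hole,\qquad\nabla N_j\in L^2(\cB).
\]
It exists by the Riesz theorem, because $n_j$ has zero integral. It is smooth up to the boundary, and we extend it smoothly into the obstacle. Its Fourier series shows that it converges exponentially to constants $N_j^\pm$ as $X_2\to\pm\infty$.

The field $A(e_j+\nabla N_j)-e_j$ is bounded, periodic, exponentially decaying and divergence free in $\R^2$. Therefore
\begin{equation}\label{stream}
A(e_j+\nabla N_j)=e_j+\nabla^\perp M_j
\end{equation}
for a Lipschitz function $M_j$. The difference $M_j(X+e_1)-M_j(X)$ is constant and tends to zero as $X_2\to\infty$. So $M_j$ is periodic, and it has limits $M_j^\pm$. Setting $\overline N_j=N_j^\pm$ and $\overline M_j=M_j^\pm$ for $\pm X_2>0$, we have
\begin{equation}\label{decay}
|N_j-\overline N_j|+|M_j-\overline M_j|+|\nabla N_j|\le Ce^{-|X_2|}.
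\end{equation}
We define
\begin{equation}\label{DN}
\cD_j=N_j^+-N_j^-,\qquad\cN_{j+1}=M_j^+-M_j^-,\qquad\cN_1=\int_{(0,1)\times\R}\big(k_0^2-A\widehat k^2\big).
\end{equation}
Integrating the first component of~\eqref{stream} over the strip gives
\begin{equation}\label{N23}
\cN_2=|\hole|-\int_\cB\partial_1N_1,\qquad\cN_3=-\int_\cB\partial_1N_2 .
\end{equation}
Green's formula for $N_1$ and $X_2+N_2$ gives $\cD_1=-\int_{\partial\hole}(X_2+N_2)n_1=-\int_\cB\partial_1N_2$. Thus $\cD_1=\cN_3$. For limit fields, we set
\begin{equation}\label{B}
B(u,z)=\int_\Gamma\Big((\cN_2\partial_1u+\cN_3\partial_2u)\,\partial_1z+(\cD_1\partial_1u+\cD_2\partial_2u)\,\partial_2z-\cN_1uz\Big).
\end{equation}
The integrand is $O(r^{2\lambda-2})$, so the integral converges.

\subsection{The boundary layer corrector and its residual}\label{s22}

We localize the corrector in a thin rhombus with diagonal $\Gamma$. Let
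\[
\eta(x)=\zeta\Big(\frac{\beta|x_2|}{L-|x_1|}\Big)\ \text{ if }|x_1|<L,\qquad\eta(x)=0\ \text{ otherwise},
\]
where $\beta$ is so large that $\operatorname{supp}\eta\subset\cV\cup\{x_O^\pm\}$. Then $|\nabla\eta|\le C/r$, and $\eta$ depends only on $\theta$ near each corner. For a function $v$, we set $g=(1-\zeta(r/\delta))\,\eta\,\nabla v$ and
\[
\Pi_v=\delta N_jg_j,\qquad\bR_v=(A-1)(\nabla v-g)+\delta\big(AN_j\nabla g_j-M_j\nabla^\perp g_j\big),
\]
where $N_j$ and $M_j$ are evaluated at $X$. These have counterparts that do not depend on $\delta$, defined for $x_2\ne0$:
\[
\overline\Pi_v=\overline N_j\,\eta\,\partial_jv,\qquad
\overline\bR_v=\overline N_j\nabla(\eta\,\partial_jv)-\overline M_j\nabla^\perp(\eta\,\partial_jv).
\]

\begin{lemma}\label{layer}
We have
\begin{equation}\label{flux}
A\nabla(v+\Pi_v)=\nabla v+\bR_v+\nabla^\perp(\delta M_jg_j).
\end{equation}
Wherever $v$ is of order $s$,
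\begin{gather*}
|\Pi_v|\le C\delta r^{s-1},\qquad
|\nabla\Pi_v|\le Cr^{s-1}\Big(\ex+\frac\delta{\delta+r}\Big),\qquad
|\bR_v|\le Cr^{s-1}\frac\delta{\delta+r},\\
|\Pi_v-\delta\overline\Pi_v|\le C\delta r^{s-1}\ex,\qquad
|\bR_v-\delta\overline\bR_v|\le C\delta r^{s-2}\ex .
\end{gather*}
\end{lemma}

\begin{proof}
By~\eqref{stream}, $A\nabla(v+\Pi_v)=A(\nabla v-g)+g+g_j(\nabla^\perp M_j)(X)+\delta AN_j\nabla g_j$. The product rule gives~\eqref{flux}.

Next, $|g|+r|\nabla g|\le Cr^{s-1}$, and $g=0$ for $r<\delta$. There is a constant $C_0$ such that $g=\eta\nabla v$ and $(A-1)(1-\eta)=0$ for $r>C_0\delta$. In this region the bounds follow from~\eqref{decay}. For $r\le C_0\delta$, the factors $\ex$ and $\delta/(\delta+r)$ are bounded below, and the bounds are immediate.
\end{proof}

These bounds will be integrated by means of the elementary inequality
\begin{equation}\label{arc}
\int_{\{r=\tau\}}\Big(\ex+\frac\delta{\delta+r}\Big)\le C\min(\tau,\delta).
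\end{equation}
For instance, a limit field satisfies $\|\Pi_z\|_{W^{1,1}(\Omega)}\le C\delta$. Recall also that $W^{1,1}(\Omega)\subset L^2(\Omega)$.

\begin{lemma}\label{resid}
Let $z$ be a limit field with source $G$, and let $f_z=(k_0^2-A(k^\delta)^2)z-A(k^\delta)^2\Pi_z$. For $v\in H^1(\Omega)$,
\begin{equation}\label{res}
a^\delta(z+\Pi_z,v)-G(v)=\int_\Omega\big(\bR_z\cdot\nabla v+f_zv\big),\qquad
\Big|\int_\Omega f_zv\Big|\le C\delta\|v\|_{W^{1,1}(\Omega)}.
\end{equation}
Moreover,
\begin{equation}\label{first}
\int_\Omega\big(\delta\,\overline\bR_z\cdot\nabla u+f_zu\big)=-\delta B(u,z)+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $G(v)=a(z,v)$ and use~\eqref{flux}. The last term of~\eqref{flux} does not contribute, since $M_jg_j$ has compact support in $\Omega$. This gives the identity in~\eqref{res}.

The first term of $f_z$ is bounded and supported in $\{|x_2|\le\delta\}$. The $L^1$ norm of $v$ on this strip is at most $C\delta\|v\|_{W^{1,1}(\Omega)}$, as one sees by extending $v$ to $\R^2$ and integrating on vertical lines. The second term of $f_z$ is $O(\delta)$ in $L^2$. This gives the bound in~\eqref{res}.

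To prove~\eqref{first}, we first claim that
\[
\int_\Omega f_zu=\delta\,\cN_1\int_\Gamma uz-\delta k_0^2\int_\Omega\overline\Pi_zu+O(\delta^2).
\]
For the first term of $f_z$, we freeze $uz$ on each cell of size $\delta\times2\delta$. The bounded number of cells that touch a corner or meet $\partial\Omega$ contribute $O(\delta^2)$. On the $\ell$-th cell from a corner, $uz$ oscillates by at most $C\delta(\ell\delta)^{\lambda-1}$. The total error is at most $C\delta^2+C\sum_{\ell\le q}\delta^3(\ell\delta)^{\lambda-1}\le C\delta^2$. For the second term, $|A(k^\delta)^2\Pi_z-\delta k_0^2\overline\Pi_z|\le C\delta r^{\lambda-1}\ex$, whose integral is $O(\delta^2)$ by~\eqref{arc}. This proves the claim.

The function $\overline\bR_z\cdot\nabla u=O(r^{2\lambda-3})$ is integrable. We integrate it by parts in $\OT$ and in $\OB$, after removing the discs $\{r<\varepsilon\}$. The arcs contribute $O(\varepsilon^{2\lambda-1})\to0$. Since $\Delta u=-k_0^2u$, we find
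\[
\int_\Omega\big(\overline\bR_z\cdot\nabla u-k_0^2\,\overline\Pi_zu\big)=-\int_\Gamma\big(\cD_j\partial_2u+\cN_{j+1}\partial_1u\big)\,\partial_jz .
\]
Together with the claim and $\cD_1=\cN_3$, this is~\eqref{first}.
\end{proof}

\section{Analysis of the near field}\label{s3}

We fix one corner and omit the sign $\pm$. After a dilation by $1/\delta$ about this corner, $\Omega$ and $\Omega^\delta$ coincide on large discs with a fixed sector $\cK$ and a fixed perforated sector $\widehat\Omega$. The definitions of Section~\ref{s22} and Lemma~\ref{layer} apply in $\cK$, with $\delta=1$, $\eta=\eta(\theta)$, and $A$ the indicator function of $\widehat\Omega$. In this setting, we write $\Pi_n$, $\bR_n$, $\overline\bR_n$ for the functions associated with $\phi_n$, $n=1,2$.

\subsection{The corner corrector}

The field $\bR_1$ belongs to $L^2(\cK)$, because $|\bR_1|\le Cr^{\lambda-1}/(1+r)$ and $\lambda<1$. It can therefore be corrected by a function of finite energy.

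\begin{proposition}\label{W}
There is a real function $W$, harmonic in the obstacles, with $\nabla W\in L^2(\cK)$ and
\begin{equation}\label{Weq}
\int_\cK(\bR_1+A\nabla W)\cdot\nabla v=0\qquad\text{whenever }\nabla v\in L^2(\cK).
\end{equation}
It satisfies $\|\nabla W\|_{L^2(r>T)}\le CT^{\lambda-1}$ for $T\ge1$.
\end{proposition}

\begin{proof}
\emph{Existence.} By~\eqref{ext}, the form $v\mapsto\int_\cK\bR_1\cdot\nabla Ev$ is continuous for the norm $\|\nabla v\|_{L^2(\widehat\Omega)}$. The Riesz theorem gives $W$ in $\widehat\Omega$, and we extend it by $E$. Then~\eqref{Weq} holds when $v=Ev$. It holds in general because $v-Ev$ belongs to $H^1_0$ of each obstacle, where $\bR_1$ is divergence free by~\eqref{flux}.

\emph{Decay.} Let $\|\cdot\|_r$ be the $L^2$ norm on the arc of radius $r$, $\mu(r)$ the mean of $W$ on this arc, and $\partial_\tau$ the tangential derivative. The arc has length $\Theta r$, so the constant in Wirtinger's inequality is $\Theta r/\pi=r/\lambda$. The part of the arc inside the obstacles has bounded length. Split $\partial_\tau W=A\partial_\tau W+(1-A)\partial_\tau W$. We apply Wirtinger's inequality to a primitive of the first term, and bound the oscillation of a primitive of the second by the $L^1$ norm of that term. This gives
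\begin{equation}\label{wirt}
\|W-\mu\|_r\le\frac r\lambda\|A\partial_\tau W\|_r+Cr^{1/2}\|\nabla W\|_r .
\end{equation}
Let $\omega=\min(r,T)$ and $I=\int_\cK\omega A|\nabla W|^2<\infty$. The values of $\omega$ on an obstacle and its collar are comparable, so $\int_\cK\omega|\nabla W|^2\le CI$ by~\eqref{ext}. In~\eqref{Weq} we take
\[
v=\omega W-\int_0^\omega\mu(t)\,dt,\qquad\text{so that}\qquad\nabla v=\omega\nabla W+\mathbf 1_{r<T}\,(W-\mu)\,e_r .
\]
Since $\|W-\mu\|_r\le\frac r\lambda\|\nabla W\|_r$, we have $\|\omega^{-1/2}\nabla v\|_{L^2}\le CI^{1/2}$. A direct integration gives $\|\omega^{1/2}\bR_1\|_{L^2}\le CT^{\lambda-1/2}$. Using~\eqref{wirt} and $2\|A\partial_rW\|_r\|A\partial_\tau W\|_r\le\|A\nabla W\|_r^2$, we obtain
\[
I=-\int_{r<T}A\,\partial_rW\,(W-\mu)-\int_\cK\bR_1\cdot\nabla v
\le\frac I{2\lambda}+C\int_{r<T}r^{1/2}|\nabla W|^2+CT^{\lambda-1/2}I^{1/2}.
\]
By the Cauchy--Schwarz inequality, the last integral is at most $CI^{1/2}\|\nabla W\|_{L^2}$. As $2\lambda>1$, it follows that $I\le CT^{2\lambda-1}$. Finally, $T\int_{r>T}|\nabla W|^2\le CI$.
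\end{proof}

\subsection{The near field coefficients}

The next definition applies both in $\cV$ and, with $\delta=1$, in $\cK$. We call $(v,P)$ a \emph{pair of order $s$} if $v$ is of order $s$ and
\begin{equation}\label{pair}
\|\nabla P\|_{L^2(r<\delta)}\le C\delta^s,\qquad
\|\nabla P\|_{L^2(\tau<r<2\tau)}\le C\delta\,\tau^{s-1}\quad\text{for }\tau\ge\delta .
\end{equation}
With two pairs $(v,P)$ and $(w,Q)$ we associate the density
\begin{equation}\label{dens}
D=\bR_w\cdot\nabla(v+\Pi_v+P)-\delta\,\overline\bR_w\cdot\nabla v+(\bR_v+A\nabla P)\cdot\nabla Q .
\end{equation}
It is bilinear in the two pairs, and does not change if constants are added to $v$, $P$, $w$ or $Q$.

\begin{lemma}\label{dyadic}
If the pairs are of orders $s,t\ge\lambda$, then
\[
\int_{r<\delta}|D|\le C\delta^{s+t},\qquad\int_{\tau<r<2\tau}|D|\le C\delta^2\tau^{s+t-2}\quad\text{for }\tau\ge\delta .
\]
\end{lemma}

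\begin{proof}
By Lemma~\ref{layer}, $\bR_v$ and $\bR_w$ satisfy the same bounds~\eqref{pair} as $\nabla P$ and $\nabla Q$, respectively. The Cauchy--Schwarz inequality takes care of the terms that contain $P$ or $Q$. The others add up to $(\bR_w-\delta\overline\bR_w)\cdot\nabla v+\bR_w\cdot\nabla\Pi_v$. By Lemma~\ref{layer} and~\eqref{arc}, the integral of the modulus of this function on the arc of radius $r$ is at most $C\delta r^{s+t-3}\min(r,\delta)$. It remains to integrate in $r$, using $s+t>1$.
\end{proof}

Set $W_1=W$ and $W_2=0$. By Proposition~\ref{W}, $(\phi_n,W_n)$ is a pair of order $\lambda_n$ in $\cK$. Let $D_{n,m}$ be the density of $(\phi_n,W_n)$ and $(\phi_m,W_m)$. Suppose that $\lambda_{n+m}<2$. This holds for $(n,m)=(1,1)$ and, if $\Theta>3\pi/2$, for $(1,2)$ and $(2,1)$. Summing Lemma~\ref{dyadic} over dyadic annuli shows that $D_{n,m}$ is integrable. We may thus define $\sL_{n,m}$, and estimate the tail:
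\begin{equation}\label{Lnm}
\sL_{n,m}=-\frac1{m\pi}\int_\cK D_{n,m},\qquad\int_{r>T}|D_{n,m}|\le CT^{\lambda_{n+m}-2}\quad(T\ge1).
\end{equation}

\section{Construction of the macroscopic terms}\label{s4}

We now construct $y_m^\pm$ and $u_{0,1}$, and compute the action of a source on them. As $G$ and $\alpha$ are arbitrary, the formulas below also show that these functions are unique.

\begin{lemma}\label{terms}
The functions $y_m^\pm$ and $u_{0,1}$ exist. For every limit field $z$ with source $G$,
\[
G(y_m^\pm)=m\pi\,c_m^\pm(z),\qquad G(u_{0,1})=B(u,z).
\]
\end{lemma}

\begin{proof}
\emph{The functions $y_m^\pm$.} Since $\lambda_m<2$, the function $(\Delta+k_0^2)(\chi^\pm\phi_{-m})$, computed away from the corner, lies in $L^p(\Omega)$ for some $p>1$. It thus defines a continuous form on $H^1(\Omega)$, and Proposition~\ref{stab} gives $y_m^\pm$. Green's formula in $\Omega\cap\{r>\varepsilon\}$ reads
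\[
G(y_m^\pm)=\int_{r=\varepsilon}\big(y_m^\pm\,\partial_rz-z\,\partial_ry_m^\pm\big).
\]
Near $x_O^\pm$, $y_m^\pm$ is the sum of an $H^1$ solution and of the multiple of $J_{-\lambda_m}(k_0r)\cos(\lambda_m\theta)$ that equals $\phi_{-m}(1+O(r^2))$. Near the other corner it is an $H^1$ solution. The $H^1$ solutions do not contribute as $\varepsilon\to0$, by~\eqref{corner}. The singular part sees only the $m$-th mode of $z$, by orthogonality. The limit is $\lambda_m\Theta\,c_m^\pm(z)=m\pi\,c_m^\pm(z)$.

\emph{Existence of $u_{0,1}$.} By~\eqref{corner}, near each corner the right-hand sides of~\eqref{jumps} are multiples of $r^{\lambda-1}$ and $r^{\lambda-2}$, up to $O(r^{2\lambda-1})$ and $O(r^{2\lambda-2})$ respectively. We choose $w^\pm$ so that $r^{\lambda-1}w^\pm(\theta)$ is harmonic off $\Gamma$, satisfies the Neumann condition on both walls, and has these leading jumps. This is a $2\times2$ linear system. It is invertible because $0<1-\lambda<\lambda$, so that $(1-\lambda)^2$ is not a Neumann eigenvalue on $(0,\Theta)$.

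The data left for $\widehat u$ are a source in $L^2(\Omega)$, a flux jump in $L^p(\Gamma)$ for some $p>1$, and a jump $\varphi(x_1)$ with $|\varphi|+r|\varphi'|\le Cr^{2\lambda-1}$. The latter is lifted by $\mathbf 1_{x_2>0}\,\eta\,\varphi\in H^1(\OT\cup\OB)$. Proposition~\ref{stab} then gives $\widehat u$.

\emph{The formula for $u_{0,1}$.} Green's formula in $(\OT\cup\OB)\cap\{r>\varepsilon\}$ gives
\[
G(u_{0,1})=\int_{\Gamma\cap\{r>\varepsilon\}}\big([u_{0,1}]\,\partial_2z-z\,[\partial_2u_{0,1}]\big)+\int_{r=\varepsilon}\big(u_{0,1}\partial_rz-z\,\partial_ru_{0,1}\big).
\]
We insert~\eqref{jumps}, integrate by parts along $\Gamma$, and expand the terms at $r=\varepsilon$ with~\eqref{corner} and~\eqref{form}. For some constant $\gamma$,
\[
G(u_{0,1})=B(u,z)+\gamma\,\varepsilon^{\lambda-1}+O(\varepsilon^{2\lambda-1})+\int_{r=\varepsilon}\big(\widehat u\,\partial_rz-z\,\partial_r\widehat u\big).
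\]
The last integral is at most $C\varepsilon^{\lambda-1/2}\|\widehat u\|_{L^2(r=\varepsilon)}+C\varepsilon^{1/2}\|\nabla\widehat u\|_{L^2(r=\varepsilon)}$. The traces of $\widehat u$ on the arcs are bounded in $L^2$, and $\varepsilon\mapsto\|\nabla\widehat u\|^2_{L^2(r=\varepsilon)}$ is integrable. This bound therefore tends to zero along a sequence $\varepsilon\to0$. Since $\lambda<1$, this forces $\gamma=0$, and the formula follows.
\end{proof}

\section{Error estimates}\label{s5}

We first prove an energy estimate of order $\delta$. We then use it twice to prove Theorem~\ref{thm}.

\subsection{An approximation of order one}

At each corner, let $W^\delta(x)=\delta^\lambda W((x-x_O)/\delta)$, with the additive constant chosen so that $W^\delta$ has zero mean on $\{\rho<r<2\rho\}$. By Proposition~\ref{W} and scaling, $W^\delta$ satisfies~\eqref{pair} with $s=\lambda$. By the Poincar\'e inequality, $\|W^\delta\|_{H^1(\rho<r<2\rho)}\le C\delta$. For a limit field $z$, we set
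\[
P_z=\sum_\pm c_1^\pm(z)\,\chi^\pm W^{\delta,\pm},\qquad Z=z+\Pi_z+P_z .
\]
Then $(z,P_z)$ is a pair of order $\lambda$. Summing~\eqref{pair} over dyadic annuli gives $\|\nabla P_z\|_{L^1}\le C\delta$. As $P_z$ vanishes for $r>2\rho$, we get
\begin{equation}\label{W11}
\|\Pi_z\|_{W^{1,1}(\Omega)}+\|P_z\|_{W^{1,1}(\Omega)}\le C\delta .
\end{equation}
We define $U=u+\Pi_u+P_u$ in the same way. Note that $Z=z$ and $U=u$ in $\Omega_\alpha$.

\begin{proposition}\label{energy}
Let $z$ be a limit field with source $G$. For all $v\in H^1(\Omega^\delta)$,
\[
|a^\delta(Z,v)-G(v)|\le C\delta\|v\|_{H^1(\Omega^\delta)}.
\]
In particular, $\|u^\delta-U\|_{H^1(\Omega^\delta)}\le C\delta$.
\end{proposition}

\begin{proof}
Extend $v$ by $E$. By~\eqref{res} and~\eqref{W11}, it suffices to bound $\int_\Omega(\bR_z+A\nabla P_z)\cdot\nabla v$. Near each corner, let $\Sigma^\pm=\bR_{\phi_1}+A\nabla W^{\delta,\pm}$. The field
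\[
\bR_z+A\nabla P_z-\sum_\pm c_1^\pm(z)\,\chi^\pm\Sigma^\pm
\]
is $O(\delta)$ in $L^2(\Omega)$. Indeed, for $r>\rho$ each of its terms is. For $r<\rho$ it equals $\bR_{z-c_1\phi_1}$, which is $O(\delta r^{2\lambda-2})$ by~\eqref{corner} and Lemma~\ref{layer}, and $r^{2\lambda-2}$ is square integrable.

Finally, \eqref{Weq} gives $\int\Sigma^\pm\cdot\nabla(\chi^\pm v)=0$ after scaling. Hence
\[
\Big|\int\chi^\pm\Sigma^\pm\cdot\nabla v\Big|=\Big|\int v\,\Sigma^\pm\cdot\nabla\chi^\pm\Big|\le C\delta\|v\|_{L^2(\Omega)}.
\]
The last assertion follows by taking $z=u$ and applying Proposition~\ref{stab}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Let $G$ be a linear form of norm at most $1$ on $H^1(\Omega_\alpha)$, and let $z$ be the limit field with source $G$.

\medskip\noindent\textbf{Step 1: duality.}
Let $\mathcal R(v)=a^\delta(Z,v)-G(v)$. By symmetry, $a^\delta(Z,u^\delta)=F(Z)=F(z)=a(u,z)=G(u)$. Hence $\mathcal R(u^\delta)=-G(u^\delta-u)$. Proposition~\ref{energy}, applied to $z$ and to $u$, gives $|\mathcal R(u^\delta-U)|\le C\delta^2$. Therefore
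\[
G(u^\delta-u)=-\mathcal R(U)+O(\delta^2).
\]

\noindent\textbf{Step 2: the term of order $\delta$.}
Since $F(P_z)=0$,
\[
\mathcal R(U)=\big(a^\delta(z+\Pi_z,U)-G(U)\big)+\big(a^\delta(u+\Pi_u,P_z)-F(P_z)\big)+a^\delta(P_u,P_z).
\]
We apply~\eqref{res} to the first two terms. By~\eqref{res} and~\eqref{W11}, the integrals of $f_z(\Pi_u+P_u)$, $f_uP_z$ and $A(k^\delta)^2P_uP_z$ are $O(\delta^2)$. With $D$ the density~\eqref{dens} of the pairs $(u,P_u)$ and $(z,P_z)$, there remains
\[
\mathcal R(U)=\int_\Omega D+\int_\Omega\big(\delta\,\overline\bR_z\cdot\nabla u+f_zu\big)+O(\delta^2).
\]
By~\eqref{first} and Lemma~\ref{terms}, we conclude that
\begin{equation}\label{key}
G(u^\delta-u-\delta u_{0,1})=-\int_\Omega D+O(\delta^2).
\end{equation}

\noindent\textbf{Step 3: the fractional powers.}
By Lemma~\ref{dyadic}, the region $\{r>\rho\}$ contributes $O(\delta^2)$ to the integral. In the region $\{r<\rho\}$ at each corner, \eqref{corner} gives, up to a constant,
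\[
(z,P_z)=c_1(z)\,(\phi_1,W^\delta)+c_2(z)\,(\phi_2,0)+(z',0),
\]
and likewise for $u$. These three pairs are of orders $\lambda$, $2\lambda$ and $\min(2,3\lambda)$. By bilinearity, $D$ splits into nine densities. We sum Lemma~\ref{dyadic} over the dyadic annuli between $\delta$ and $\rho$. A density of orders $s,t$ then contributes $O(\delta^2)$ if $s+t>2$, and $O(\delta^2|\ln\delta|)$ if $s+t=2$.

Since $4\lambda>2$, we have $s+t>2$ except possibly for the densities built on $\phi_n$ and $\phi_m$ with $n+m\le3$. The case $s+t=2$ occurs only for $\Theta=3\pi/2$. If $\lambda_{n+m}<2$, the density built on $\phi_n$ and $\phi_m$ is, by homogeneity,
\[
c_n(u)\,c_m(z)\,\delta^{\lambda_{n+m}-2}D_{n,m}\Big(\frac{x-x_O}\delta\Big).
\]
By~\eqref{Lnm}, its integral over $\{r<\rho\}$ is
\[
c_n(u)\,c_m(z)\,\delta^{\lambda_{n+m}}\int_{r<\rho/\delta}D_{n,m}=-m\pi\,c_n(u)\,c_m(z)\,\sL_{n,m}\,\delta^{\lambda_{n+m}}+O(\delta^2).
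\]
By Lemma~\ref{terms}, $m\pi\,c_m^\pm(z)=G(y_m^\pm)$. Thus~\eqref{key} becomes
\[
\Big|G\Big(u^\delta-u-\delta u_{0,1}-\sum_\pm\sum_{\substack{n,m\ge1\\ \lambda_{n+m}<2}}\delta^{\lambda_{n+m}}\sL^\pm_{n,m}\,c_n^\pm(u)\,y_m^\pm\Big)\Big|\le C\delta^2|\ln\delta|^\kappa .
\]
In view of~\eqref{u20}, taking the supremum over $G$ gives~\eqref{e3} and~\eqref{e4}. All the terms belong to $H^1(\Omega_\alpha)$ and $1<\lambda_2<2$, so~\eqref{e1} and~\eqref{e2} follow. \qed

\appendix

\section{Proof of Proposition~\ref{stab}}\label{aA}

This is the usual compactness argument, also used in~\cite{SDS}. Both forms are coercive up to compact terms, so the associated operators are Fredholm of index zero. If $a(v,\cdot)=0$, then $\operatorname{Im}a(v,\overline v)=0$ gives $v=0$ on $\Gamma_R$, and the boundary condition gives $\partial_nv=0$ there. The extension of $v$ by zero across $\Gamma_R$ solves the Helmholtz equation, so $v=0$ by analyticity. This proves the first assertion.

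If the second one fails, there are $\delta_n\to0$ and $v_n$ of norm $1$ in $H^1(\Omega^{\delta_n})$ such that $a^{\delta_n}(v_n,\cdot)$ tends to zero in norm. By~\eqref{ext}, we may assume that $Ev_n$ converges to some $v$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. For fixed $w\in H^1(\Omega)$,
\[
|a(Ev_n,w)-a^{\delta_n}(v_n,w)|\le C\|w\|_{H^1(\Omega\cap\{|x_2|<\delta_n\})}\to0 .
\]
Hence $a(v,\cdot)=0$ and $v=0$. Then $\operatorname{Re}a^{\delta_n}(v_n,\overline{v_n})\to0$ gives $\|v_n\|_{H^1(\Omega^{\delta_n})}\to0$, a contradiction. \qed

\section{Identification of the terms with those of \cite{SDS}}\label{aB}

In~\cite[Section~4]{SDS}, the singular parts of $u_{0,1}$, $u_{2,0}$ and $u_{3,0}$ are written with the Bessel functions $J_{\lambda-1}$ and $Y_{\lambda_m}$. Replacing these by their leading terms changes only the $H^1$ parts, and gives~\eqref{jumps}--\eqref{u20}, with $\sL^\pm_{n,m}$ denoted by $\sL_{-m}(S_n^\pm)$. It remains to compare the constants. We use~\cite{SDS} only for their definitions.

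\subsection{The transmission coefficients}

Let $b(X_2)$ be the cut-off function $\frac12(\chi_+-\chi_-)$ of~\cite{SDS}, which vanishes on $[-1,1]$ and equals $\pm\frac12$ near $\pm\infty$. The problems that define the decaying profiles $V_{1,1}$, $V_{1,2}$ and the constants $\cD_j$ in~\cite[Section~2.3]{SDS} state that
\[
V_{1,1}+\cD_1b\qquad\text{and}\qquad V_{1,2}-(1-2|b|)X_2+\cD_2b
\]
solve our cell problems for $N_1$ and $N_2$. So the constants $\cD_j$ are those of~\eqref{DN}. Moreover, $\partial_1V_{1,j}=\partial_1N_j$. By the divergence theorem, the formulas for $\cN_1$, $\cN_2$, $\cN_3$ in~\cite{SDS} then reduce to the last formula of~\eqref{DN} and to~\eqref{N23}.

\subsection{The near field coefficients}

We use the notation of Section~\ref{s3}. In~\cite[Section~3.2]{SDS}, $S_n$ is a harmonic function in $\widehat\Omega$, locally of finite energy, with zero Neumann data. The number $\sL_{-m}(S_n)$ is defined as the coefficient of $\phi_{-m}$ in its expansion at infinity. For $n=1,2$, this expansion begins with
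\begin{equation}\label{Sn}
S_n=\phi_n+r^{\lambda_n-1}w_n(\theta)+\sum_{m\ge1,\ \lambda_{n+m}<2}\sL_{-m}(S_n)\,\phi_{-m}
+O\big(r^{\lambda_n-1}e^{-|X_2|/2}+r^{\lambda_n-2+\varepsilon}\big),
\end{equation}
where $w_n$ is bounded and $\varepsilon>0$ is arbitrary.

\begin{proposition}
For any such function $S_n$, and $\lambda_{n+m}<2$, we have $\sL_{-m}(S_n)=\sL_{n,m}$.
\end{proposition}

\begin{proof}
Write $S_n=\phi_n+\Pi_n+V$, and extend $V$ harmonically into the obstacles. By~\eqref{Sn} and the maximum principle, $V=O(r^{\lambda_n-1})$ at infinity, so~\eqref{Sn} remains valid in the obstacles. By~\eqref{flux},
\begin{equation}\label{Veq}
\int_\cK(\bR_n+A\nabla V)\cdot\nabla v=0\qquad\text{for all }v\in H^1(\cK)\text{ of bounded support}.
\end{equation}
Taking $v=E(\psi^2\overline V)$, with $\psi$ a cut-off function of the annulus $\{T<r<2T\}$, gives the Caccioppoli estimate $\|\nabla V\|_{L^2(T<r<2T)}\le CT^{\lambda_n-1}$. Thus $(\phi_n,V)$ is a pair of order $\lambda_n$.

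We first show that
\begin{equation}\label{closed}
\int_\cK\big(\bR_m\cdot\nabla S_n-\overline\bR_m\cdot\nabla\phi_n\big)=\int_\cK D_{n,m}.
\end{equation}
We may take $v=W$ in~\eqref{Veq} and $v=V$ in~\eqref{Weq}. To see this, subtract from $v$ its mean on $\{T<r<2T\}$ and multiply by $\zeta(r/T)$; the error is $O(T^{\lambda_{n+1}-2})\to0$. If $n=1$, we may also take $v=\overline V$ in~\eqref{Veq}, and it follows that $V-W$ is constant. Then~\eqref{closed} holds, because the last term of $D_{1,m}$ has zero integral by~\eqref{Weq}. If $(n,m)=(2,1)$, then~\eqref{closed} amounts to the identity
\[
\int_\cK\bR_1\cdot\nabla V=-\int_\cK A\nabla W\cdot\nabla V=\int_\cK\bR_2\cdot\nabla W .
\]

Now let $z_T=\zeta(r/T)\phi_m$, which is of order $\lambda_m$ uniformly in $T$. We test the equation of $S_n$ with $z_T+\Pi_{z_T}$ and use~\eqref{flux}. This gives $\int S_n\Delta z_T=\int\bR_{z_T}\cdot\nabla S_n$. By homogeneity, $\int\overline\bR_{z_T}\cdot\nabla\phi_n=\gamma T^{\lambda_{n+m}-1}$ for some constant $\gamma$. Lemma~\ref{dyadic}, applied to $(\phi_n,V)$ and $(z_T,0)$, and~\eqref{closed} then yield
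\[
\int_\cK S_n\Delta z_T=\gamma\,T^{\lambda_{n+m}-1}-m\pi\,\sL_{n,m}+o(1)\qquad(T\to\infty).
\]
On the other hand, $\Delta z_T=O(T^{\lambda_m-2})$ is supported in $\{T\le r\le2T\}$. By Green's formula, $\int\phi_l\,\Delta z_T$ equals $-m\pi$ if $l=-m$, and vanishes for every other integer $l$. Inserting~\eqref{Sn}, we find that the same integral equals
\[
\gamma'\,T^{\lambda_{n+m}-1}-m\pi\,\sL_{-m}(S_n)+O(T^{\lambda_{n+m}-2+\varepsilon})
\]
for some constant $\gamma'$. Since $1<\lambda_{n+m}<2$, the two constant terms are equal.
\end{proof}

\end{document}
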